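\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\UU}{\mathrm{U}(1,1)}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ei}{\mathrm{Ei}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
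\newcommand{\sR}{\mathsf{R}}
\renewcommand{\Pr}{\mathcal{P}r}

\begin{document}
\title{Derivatives of Eisenstein Series on $\UU$:\\ A Short Proof of the Formula for the Derivative Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo's formula for the modular height of a unitary Shimura variety rests on an explicit expression for the holomorphic projection of the derivative of a mixed theta--Eisenstein series.

We give a short and self-contained proof of this expression. One identity for Gauss integrals yields all the non-archimedean terms, and one integration by parts justifies the projection in every weight. The computation also corrects a few of the printed values.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of \cite[Theorem 1.2]{Guo1}. That theorem is the analytic part of the modular height formula of \cite{Guo1,Guo2,Guo3}. It descends from the work of Gross--Zagier \cite{GZ} and Kudla \cite{Kud}, through Yuan--Zhang--Zhang \cite{YZZ}, Yuan--Zhang \cite{YZ}, Yuan \cite{Yuan} and Qiu \cite{Qiu}. We keep the normalizations of \cite{Guo1}, so that the formulas can be compared term by term.

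\subsection{Pseudo-theta series and pseudo-Eisenstein series}

Let $E/F$ be a CM extension. Each term of a theta series on $\UU$ is a product of local factors, and so is each non-constant Fourier coefficient of an Eisenstein series. If the factors at a finite set $S$ of places are replaced by other functions, one gets series
\[
 \sum_{y\in V_1\setminus V_0}\Phi'_S(g,y)\,r(g)\Phi^S(y),
 \qquad
 \sum_{a\in F^\times}B_{a,S}(g)\,W_a^S(0,g,\Phi^S).
\]
Here $V_0\subset V_1$ are subspaces of a Hermitian space, $r$ is the Weil representation, and $W_a$ is the Whittaker function. After \cite{YZ,Yuan}, these are called \emph{pseudo-theta series} and \emph{pseudo-Eisenstein series}. We need only the terminology.

\subsection{Main theorem on the derivative series}

Let $n\ge1$. Let $\BV=W^\perp(\BA_E)\oplus\BW$ be a totally positive incoherent Hermitian space of dimension $n+1$, where $\BW$ is an incoherent line. A Schwartz function $\Phi=\phi_1\otimes\phi_2$ on $\BV$ defines
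\[
 I(s,g,\Phi)=\theta(g,\phi_1)E(s,g,\phi_2),
\]
and the definition extends linearly in $\Phi$. The \emph{derivative series} $\Pr I'(0,g,\Phi)$ is the cuspidal holomorphic projection of the derivative at $s=0$.

\begin{theorem}\label{main}
Let $\Phi=\otimes_v\Phi_v$ be Gaussian at infinity. Then $\Pr I'(0,g,\Phi)$ is the finite linear combination of pseudo-theta series and pseudo-Eisenstein series displayed in Theorem \ref{projection}. If $\Phi$ is the lattice-standard function of Section \ref{choice}, all its local terms are given in closed form by \eqref{kreal}, \eqref{kvs} and Lemmas \ref{Ipart} and \ref{Jpart}.
\end{theorem}

As in \cite{Guo1}, the word ``finite'' counts a sum over the places of $F$ as one term. Remark \ref{finite} describes these sums.

The proof in \cite{Guo1} draws on several long computations. Its global part adapts \cite[Proposition 6.12, Lemma 6.13]{YZZ}, \cite[Theorem 7.2]{YZ} and \cite[Proposition 3.2]{Yuan}. The local terms for $\BW$ are reduced to the quaternionic calculations of \cite[Lemmas 7.4, 7.6]{YZ}, with a comparison of lattices from \cite{Qiu} at the ramified places. The local terms for $\BV$ take four further steps, including a density formula and an induction on the rank. We use none of these results. Two observations replace them.

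The first is local. For every lattice or coset that occurs, the Gauss integral $\int\psi(bq(x))\,dx$ is elementary for all $b$. On a certain ball of $b$'s the integrand is constant, and off that ball the integral is already given by its asymptotic formula. So every non-archimedean term, in dimension $1$ or $n+1$, is read off from the single formula \eqref{tworanges}. There is no counting of solutions of congruences and no evaluation of Gauss sums.

The second is global. The identity \eqref{energy} shows at once that the regularized Poincar\'e series stay bounded in $L^2$ and become holomorphic in the limit. This gives the projection formula for all square-integrable forms, weight two included. We use one regularizing variable for each real place. The convergence of each archimedean series and the existence of its finite part then come out of the same argument, without analytic continuation of Poincar\'e series or Green functions.

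Beyond this we rely on textbook material: the Weil representation, the functional equation of $L(s,\eta)$, the classification of Hermitian spaces and lattices, and the general properties of Eisenstein series listed in Section \ref{eis}.

We now say what is borrowed. Decomposing the derivative by places and subtracting an Eisenstein series before projecting is the method of \cite{GZ,Kud,YZZ}. It was carried out for $n=1$ in \cite{Yuan} and for unitary groups in \cite{Qiu,Guo1}, and our archimedean integrals are theirs. Computing Whittaker functions through Gauss integrals goes back to Weil \cite{Weil} and was developed by Yang and Kudla--Yang \cite{Yang,KY}. The matrix identity in Lemma \ref{gauss} is also used in \cite{Yuan,Guo1} for some of the lattices. Projection by Poincar\'e series is due to Sturm \cite{Sturm} and, in weight two, to \cite{GZ}. The recursion behind \eqref{energy} is Selberg's \cite{Sel}; see \cite{Mau} for its use in holomorphic projection by way of resolvents. The most recent treatment is \cite[Section 2]{Guo4}. It quotes the projection formula from the sources above and computes the terms for more general lines $\BW$, splitting the lattice into product cosets as we do in Lemma \ref{Ipart}.

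Our formulas differ from those printed in \cite{Guo1} in three respects. We make no claim of priority for the corrections.
\begin{enumerate}[(1)]
\item The kernel $k_{v,s}$ involves $q(y_2)/q(y)$ in place of $q(y_2)$, and the sum over $W^\perp$ carries the additional constant $[F:\QQ]\sum_{i<n}1/i$. Both agree with \cite[Section 2.2]{Guo4}.
\item The formulas of \cite[Lemma 4.5]{Guo1} hold for the Whittaker function divided by the Weil index, which need not be $1$.
\item At a ramified place, two quantities given as $0$ in \cite[Lemmas 4.2(2), 4.8(2)]{Guo1} are nonzero. See Remark \ref{correction}.
\end{enumerate}

\subsection{Organization of the paper}

In \S\ref{prelim} we fix notation and establish the basic properties of the Whittaker functions. In \S\ref{derivative} we prove the first assertion of Theorem \ref{main}, and in \S\ref{explicit} the second.

\section{Theta series and Eisenstein series}\label{prelim}

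This section contains the conventions and the two local integrals, one non-archimedean and one real, on which the paper is built.

\subsection{Hermitian spaces and the Weil representation}

\subsubsection*{Characters and measures}

Let $\BA$ be the adele ring of $F$ and $\eta$ the quadratic character of $E/F$. Let $\psi=\psi_\QQ\circ\tr_{F/\QQ}$ be the standard character of $F\backslash\BA$, equal to $e^{2\pi ix}$ at the real places. At a finite place $v$ we write $\CO$, $\fp$ and $N$ for the integers of $F_v$, the maximal ideal and the residue cardinality. We write $d_v$ for the different of $F_v$ and $D_v$ for the discriminant of $E_v/F_v$. At a real place, $|d_v|=|D_v|=1$. The index $v$ is dropped when the place is fixed, and a superscript $v$ omits the factor at $v$.

The function $L(s,\eta)$ includes the real factors $\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)$, and $L_f$ is its finite part. We have
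\begin{equation}\label{FE}
 L(s,\eta)=|d_E/d_F|^{\frac12-s}L(1-s,\eta),\qquad |d_E/d_F|=\prod_v|D_vd_v|^{-1}.
\end{equation}
We put $H_j=\sum_{i=1}^j1/i$ and denote Euler's constant by $\gamma_0$, so that $\frac{\Gamma'}{\Gamma}(j+1)=H_j-\gamma_0$.

The measure on $F_v$ is self-dual for $\psi$. The measure on a Hermitian space $X$ over $E_v$, with $q(x)=\langle x,x\rangle$, is self-dual for $\psi(\tr\langle x,y\rangle)$. The measure on the norm-one group $E_v^1$ is characterized as follows. If $X$ is a line, then $q$ pushes $\varphi(x)\,dx$ forward to $\mu_\varphi(a)\,da$, where for $a\neq0$
\[
 \mu_\varphi(a)=\frac1{L(1,\eta_v)}\int_{E_v^1}\varphi(hx)\,dh\quad\text{if }a=q(x),
 \qquad \mu_\varphi(a)=0\quad\text{if }a\notin q(X).
\]
At a nonsplit place this gives $\vol(E_v^1)=2L(0,\eta_v)|D_vd_v|^{1/2}$.

\subsubsection*{Weil representation}

Let $G=\UU$, with upper triangular subgroup $P$ and standard maximal compact subgroups $K_v$. Put
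\[
 m(a)=\begin{pmatrix}a&\\&\bar a^{-1}\end{pmatrix},\quad
 n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\quad
 w=\begin{pmatrix}&1\\-1&\end{pmatrix},\quad
 \delta\big(n(b)m(a)\kappa\big)=|a|_{E}^{1/2}\quad(\kappa\in K_v).
\]
Fix a unitary Hecke character $\chi$ of $E$ extending $\eta$. If $X$ has dimension $\ell$ and Weil index $\gamma_X$, then $G(F_v)$ acts on $\CS(X)$ by
\[
 r(m(a))\varphi(x)=\chi(a)^\ell|a|_E^{\ell/2}\varphi(ax),\quad
 r(n(b))\varphi(x)=\psi(bq(x))\varphi(x),\quad
 r(w)\varphi=\gamma_X\widehat\varphi .
\]

At a real place, $\varphi$ is always the Gaussian $e^{-2\pi q}$ of a positive definite space. The group $K_v$ acts on it by $\rho^\ell$ for a fixed character $\rho$. For $g=n(b)m(\sqrt u)\kappa$ and $t\in\RR$ put
\[
 W_t^{(\ell)}(g)=u^{\ell/2}e^{2\pi it(b+iu)}\rho(\kappa)^\ell .
\]
Then $u=\delta(g)^2$ and $r(g)\varphi(x)=W^{(\ell)}_{q(x)}(g)$. We write $W_t^{(\ell)}(g_\infty)$ for the product over the real places.

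\subsubsection*{Incoherent spaces}

Fix $\BV=W^\perp(\BA_E)\oplus\BW$ as in the introduction. By incoherence, $\prod_v\gamma_{\BW_v}=\prod_v\gamma_{\BV_v}=-1$. For a nonsplit place $v$, let $W(v)$ be the Hermitian line over $E$ that differs from $\BW$ exactly at $v$. Every $a\in F^\times$ fails to be represented by $\BW$ at an odd number of places, all nonsplit. It fails at $v$ alone if and only if $a\in q(W(v))$.

We write vectors of $V(v)=W^\perp\oplus W(v)$ as $y=y_1+y_2$. For $h\in E^1(\BA)$ we put $r(g,h)\Phi^v(y)=r(g)\Phi^v(y_1+h^{-1}y_2)$. If $v$ is real, $r(g,h)\Phi(y)$ stands for $W^{(n+1)}_{q(y)}(g_v)\,r(g,h)\Phi^v(y)$.

\subsection{Local Whittaker functions}

Let $X$ have dimension $\ell$ over $E_v$. The \emph{Gauss integral} of $\varphi\in\CS(X)$ is
\[
 \CG_\varphi(b)=r(wn(b))\varphi(0)=\gamma_X\int_X\varphi(x)\psi(bq(x))\,dx .
\]
The Whittaker function is the continuation, from large $\mathrm{Re}\,s$, of
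\[
 W_a(s,g,\varphi)=\int_{F_v}\delta(wn(b)g)^s\,\CG_{r(g)\varphi}(b)\,\psi(-ab)\,db .
\]
We put $W_a^\circ=\gamma_X^{-1}W_a$ for $a\ne0$. For $\ell=1$ we also put
\[
 W_0^\circ(s,g,\varphi)=\gamma_X^{-1}|D_vd_v|^{-1/2}\frac{L(s+1,\eta_v)}{L(s,\eta_v)}W_0(s,g,\varphi).
\]
The relation $wn(b)m(a)=m(\bar a^{-1})wn(b/a\bar a)$ gives
\begin{equation}\label{covariance}
 W_0(s,n(b)m(a)g,\varphi)=\chi(a)^\ell\,\delta(m(a))^{2-\ell-s}\,W_0(s,g,\varphi).
\end{equation}

\subsubsection*{Non-archimedean places}

For a lattice $M\subset X$, let $M^*$ be its dual under $\psi(\tr\langle x,y\rangle)$.

\begin{lemma}\label{gauss}
Let $\varphi$ be invariant under translation by $M$, and let $b\ne0$. If $\psi(q(x)/b)=1$ for all $x\in M^*$, then
\[
 \CG_\varphi(b)=\eta(-b)^\ell|b|^{-\ell}\varphi(0).
\]
\end{lemma}
\begin{proof}
We have $wn(b)=n(-b^{-1})m(-b^{-1})\cdot w^{-1}n(-b^{-1})w$. The function $r(w)\varphi$ is supported in $M^*$, so $n(-b^{-1})$ fixes it. Hence $w^{-1}n(-b^{-1})w$ fixes $\varphi$. Apply the other two factors and evaluate at $0$.
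\end{proof}

The hypothesis holds for all large $b$, and $\delta(wn(b)g)=|b|^{-1}\delta(g)$ for large $b$. If $a\ne0$, the large shells $|b|=N^i$ therefore contribute nothing to $W_a$. So $W_a$ is the integral over any large ball, and it is entire in $s$.

If $X$ and $\varphi$ are components of adelic data, then for almost all $v$ the function $\varphi$ is fixed by $K_v$, and $\CG_\varphi(b)$ equals $1$ on $\CO$ and $\eta(b)^\ell|b|^{-\ell}$ off $\CO$. Summing over shells gives
\begin{equation}\label{unramified}
 W_a(s,1,\varphi)=\frac1{L(s+\ell,\eta_v^\ell)}\quad(a\in\CO^\times),\qquad
 W_0(s,1,\varphi)=\frac{L(s+\ell-1,\eta_v^\ell)}{L(s+\ell,\eta_v^\ell)} .
\end{equation}

\subsubsection*{Archimedean places}

Recall that $-\Ei(c)=\int_1^\infty e^{cx}\,dx/x$ for $c<0$. Put
\[
 Q(x)=\log\pi+\gamma_0-H_n+\sum_{i=1}^n\binom ni\Gamma(i)\,x^{-i}.
\]

\begin{lemma}\label{real}
Let $v$ be real and $u=\delta(g)^2$.
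\begin{enumerate}[(1)]
\item $W_a^\circ(0,g,\varphi)$ equals $(2\pi)^\ell a^{\ell-1}\Gamma(\ell)^{-1}W_a^{(\ell)}(g)$ for $a>0$, and $0$ for $a<0$.
\item If $\ell=n+1$ and $a>0$, then $W_a'(0,g,\varphi)=\frac12\big(\log a+Q(4\pi au)\big)W_a(0,g,\varphi)$.
\item If $\ell=1$ and $a<0$, then ${W_a^\circ}'(0,g,\varphi)=-\pi\,\Ei(4\pi au)\,W_a^{(1)}(g)$.
\item If $\ell\ge2$, then $W_0(0,g,\varphi)=0$. If $\ell=1$, then $\delta(g)^sW_0^\circ(s,g,\varphi)=r(g)\varphi(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By equivariance we may take $g=m(\sqrt u)$. Put $\sigma=s/2$. The integrand of $\gamma_X^{-1}W_a$ is $u^{\ell/2+\sigma}(u-ib)^{-\ell-\sigma}(u+ib)^{-\sigma}e^{-2\pi iab}$. Insert
\[
 (u\mp ib)^{-c}=\frac{(2\pi)^c}{\Gamma(c)}\int_0^\infty x^{c-1}e^{-2\pi x(u\mp ib)}\,dx
\]
and apply Fourier inversion. This gives
\begin{equation}\label{realformula}
 \frac{\gamma_X^{-1}W_a(s,g,\varphi)}{W_a^{(\ell)}(g)}
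 =\frac{(2\pi)^{\ell+s}u^\sigma}{\Gamma(\ell+\sigma)\Gamma(\sigma)}
 \int_{\max(0,-a)}^\infty(x+a)^{\ell+\sigma-1}x^{\sigma-1}e^{-4\pi ux}\,dx .
\end{equation}
For $a<0$ the integral is holomorphic at $\sigma=0$. For $a>0$ the substitution $x\mapsto x/4\pi u$ turns the right side into
\[
 \frac{(2\pi)^\ell a^{\ell-1}(\pi a)^\sigma}{\Gamma(\ell+\sigma)}
 \left(1+\frac1{\Gamma(\sigma)}\int_0^\infty\Big(\big(1+\tfrac x{4\pi au}\big)^{\ell+\sigma-1}-1\Big)x^{\sigma-1}e^{-x}\,dx\right),
\]
and this integral is holomorphic at $\sigma=0$ too. Since $1/\Gamma(\sigma)=\sigma+O(\sigma^2)$, we obtain (1) and (3), and the binomial theorem gives (2).

For $a=0$ the integral in \eqref{realformula} is $\Gamma(\ell+s-1)(4\pi u)^{1-\ell-s}$. So \eqref{realformula} vanishes at $s=0$ when $\ell\ge2$. When $\ell=1$ it equals $u^{-\sigma}L(s,\eta_v)/L(s+1,\eta_v)$, by the duplication formula.
\end{proof}

\subsubsection*{The local Siegel--Weil formula}

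The next statement is well known (see \cite[Proposition 6.1]{YZZ}). It also follows quickly from Lemma \ref{gauss}.

\begin{proposition}\label{SW}
Let $\ell=1$ and $\phi=r(g)\varphi$. Then $W_a^\circ(0,g,\varphi)=\mu_\phi(a)$ for $a\ne0$, and $W_0^\circ(0,g,\varphi)=\phi(0)$.
\end{proposition}
\begin{proof}
Lemma \ref{real} covers the real places, so let $v$ be finite. For a fractional ideal $B$ with annihilator $B^*$ under $\psi$, orthogonality of characters gives
\[
 \gamma_X^{-1}\int_B\CG_\phi(b)\psi(-ab)\,db=\text{the mean of $\mu_\phi$ over $a+B^*$}.
\]
As $\mu_\phi$ is locally constant on $F_v^\times$, taking $B$ large settles the case $a\ne0$.

For $a=0$ and $B$ large, $W_0$ is the integral over $B$ plus $\phi(0)\delta(g)^sT_B(s)$, where $T_B(s)=\int_{F_v\setminus B}\eta(-b)|b|^{-1-s}db$. If $v$ is split, then $\gamma_X=1$ and $T_B(s)\sim|d_v|^{1/2}L(s,\eta_v)/L(1,\eta_v)$ as $s\to0$. Only this pole survives the normalization, and the claim follows.

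If $v$ is nonsplit, choose $l$ with $\eta(l)=-1$. Then $T_B$ is regular at $0$, and $T_{lB}(0)=-T_B(0)$. For small $a\neq0$ we have $\mu_\phi(a)+\mu_\phi(a/l)=\phi(0)\vol(E_v^1)/L(1,\eta_v)$. Adding the expressions for $B$ and $lB$, we find that $2\gamma_X^{-1}W_0(0,g,\varphi)$ is this same constant. The value of $\vol(E_v^1)$ finishes the proof.
\end{proof}

\subsection{Global series}\label{eis}

For $\phi_1\in\CS(W^\perp(\BA_E))$ put $\theta(g,\phi_1)=\sum_{y\in W^\perp}r(g)\phi_1(y)$. Since $W^\perp$ is definite, $\theta(g,\phi_1)-r(g)\phi_1(0)$ decreases rapidly on Siegel sets.

A \emph{section of weight $\ell$} is a finite sum of products $f=\prod_vf_v$ of smooth functions such that
\[
 f(n(b)m(a)g)=\chi(a)^\ell|a|_E^{\ell/2}f(g),\qquad f_v=W_0^{(\ell)}\quad(v\mid\infty),
\]
and $f_v=1$ on $K_v$ for almost all $v$. Its Eisenstein series is
\[
 E(s,g,f)=\sum_{\gamma\in P(F)\backslash G(F)}\delta(\gamma g)^sf(\gamma g).
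\]
When $f(g)=r(g)\Phi(0)$ we write $E(s,g,\Phi)$. Put $W_a(s,g,f)=\int_\BA(\delta^sf)(wn(b)g)\psi(-ab)\,db$. We use the following general facts \cite[I.2, II.1, IV.1]{MW}.
\begin{itemize}
\item The series continues meromorphically. Its Fourier coefficient of index $a\ne0$ is $W_a$. Its constant term is $\delta^sf+W_0$, and it is regular wherever its constant term is.
\item At a regular point, the series and its derivative in $s$ are orthogonal to cusp forms. On Siegel sets they differ from their constant terms by rapidly decreasing functions.
\end{itemize}

If $\ell=n+1$, the series is regular at $s=0$. Indeed, the local integrals for $W_0$ converge absolutely at $s=0$. By \eqref{unramified}, their product over the finite places has at most a simple pole there, and by Lemma \ref{real}(4) each real factor has a zero. We write $E_*(0,g,f)$ for the non-constant part. By Lemma \ref{real}(1), only totally positive indices occur in it.

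\section{Derivative series}\label{derivative}

In this section $\Phi=\otimes_v\Phi_v$ is Gaussian at infinity and arbitrary at the finite places. We first expand $I'(0,g,\Phi)$ and then project it. Identities between series are to be read one Fourier coefficient at a time.

\subsection{Decomposition of the derivative}

For $\Phi_v=\phi_{1,v}\otimes\phi_{2,v}$ define
\begin{align*}
 k_{\Phi_v}(g,y)&=\frac{L(1,\eta_v)}{\vol(E_v^1)}\,r(g)\phi_{1,v}(y_1)\,{W_{q(y_2)}^\circ}'(0,g,\phi_{2,v})
 &&(v\text{ nonsplit},\ y\in V(v)_v,\ y_2\ne0),\\
 c_{\Phi_v}(g,y)&=r(g)\phi_{1,v}(y)\,\frac d{ds}\Big|_{s=0}\Big(\delta(g)^sW_0^\circ(s,g,\phi_{2,v})\Big)
 &&(y\in W_v^\perp),
\end{align*}
and extend linearly. By Proposition \ref{SW}, these are the functions of the same names in \cite{Guo1}. At a real place, Lemma \ref{real} gives
\begin{equation}\label{kreal}
 k_{\Phi_v}(g,y)=-\tfrac12\,\Ei\big(4\pi q(y_2)\delta(g)^2\big)\,W_{q(y)}^{(n+1)}(g),\qquad c_{\Phi_v}(g,y)=0 .
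\end{equation}

By \eqref{covariance}, $\delta(g)^sW_0^\circ(s,g,\phi_{2,v})$ transforms under $P(F_v)$ as $r(g)\phi_{2,v}(0)$ does. With \eqref{unramified}, this shows that $c_{\Phi_v}=0$ for almost all $v$. It also shows that $\sum_{v\nmid\infty}c_{\Phi_v}(g,0)r(g)\Phi^v(0)$ is a section of weight $n+1$. Let $C(s,g,\Phi)$ be its Eisenstein series. Finally put
\begin{align*}
 c_0&=\frac{L'(0,\eta)}{L(0,\eta)}-\frac{L'(1,\eta)}{L(1,\eta)}=2\frac{L'(0,\eta)}{L(0,\eta)}+\log|d_E/d_F|,\\
 \beta(g,y)&=\big(2\log\delta(g)-c_0\big)r(g)\Phi(y)-\sum_{v\nmid\infty}c_{\Phi_v}(g,y)\,r(g)\Phi^v(y),\\
 I'(0,g,\Phi)(v)&=\frac1{L(1,\eta)}\int_{E^1\backslash E^1(\BA)}\ \sum_{y\in V(v)\setminus W^\perp}k_{\Phi_v}(g,y)\,r(g,h)\Phi^v(y)\,dh .
\end{align*}

\begin{proposition}\label{decomposition}
We have
\[
 I'(0,g,\Phi)=\sum_{y\in W^\perp}\beta(g,y)-\sum_{v\ \mathrm{nonsplit}}I'(0,g,\Phi)(v).
\]
Moreover, $I'(0,g,\Phi)-\beta(g,0)$ decreases rapidly on Siegel sets.
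\end{proposition}
\begin{proof}
By linearity, assume $\Phi=\phi_1\otimes\phi_2$. By \eqref{FE} and $\prod_v\gamma_{\BW_v}=-1$, the constant term of $E(s,g,\phi_2)$ is
\[
 \delta(g)^sr(g)\phi_2(0)-\delta(g)^{-s}\,\frac{L(s,\eta)/L(0,\eta)}{L(s+1,\eta)/L(1,\eta)}\prod_v\delta(g_v)^sW_0^\circ(s,g_v,\phi_{2,v}).
\]
This is regular at $s=0$. By Proposition \ref{SW}, its derivative there, multiplied by $r(g)\phi_1(y)$, is $\beta(g,y)$. This accounts for the first sum. It also proves the last assertion, since $\beta(g,0)$ is the product of the constant terms of $\theta$ and $E'$.

For $a\ne0$ we have
\[
 W_a(s,g,\phi_2)=-\frac1{L(s+1,\eta)}\prod_vL(s+1,\eta_v)W_a^\circ(s,g_v,\phi_{2,v}),
\]
with almost all factors equal to $1$. By Proposition \ref{SW}, the factor at $v$ vanishes at $s=0$ if $\BW_v$ does not represent $a$. So the derivative is zero unless $a=q(y_2)$ with $y_2\in W(v)$ for some $v$, which is then unique. In that case the same proposition gives
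\[
 W_a'(0,g,\phi_2)=-\frac1{L(1,\eta)}\cdot\frac{L(1,\eta_v)}{\vol(E_v^1)}{W_a^\circ}'(0,g_v,\phi_{2,v})\int_{E^1(\BA)}r(g)\phi_2^v(h^{-1}y_2)\,dh .
\]
The group $E^1$ acts simply transitively on the vectors of norm $a$ in $W(v)$. Fold the integral over $E^1$ and multiply by $\theta(g,\phi_1)$ to get the second sum.
\end{proof}

\subsection{Holomorphic projection}

\subsubsection*{Square-integrable forms}

Let $f$ be a smooth function of moderate growth on $G(F)\backslash G(\BA)$. Assume that it has weight $n+1$, meaning that each real $K_v$ acts on it by $\rho^{n+1}$. Then $\Pr f$ is the holomorphic cusp form of this weight for which $f-\Pr f$ is orthogonal to all such forms. The center of $G$ is anisotropic, so there is no need to separate central characters.

Fix a totally positive $t\in F$ and $g_f\in G(\BA_f)$. The $t$-th Fourier coefficient of $f$ at $g=g_\infty g_f$ has the form
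\[
 f_t(u)\,W_t^{(n+1)}(g_\infty),\qquad u=(u_v)_{v\mid\infty},\quad u_v=\delta(g_v)^2 .
\]
We use the subscript $t$ in this sense for every Fourier series below. For a tuple $z=(z_v)_{v\mid\infty}$ of positive numbers, let $\Av_z$ denote integration against the probability measure
\[
 \prod_{v\mid\infty}\frac{(4\pi t_vu_v)^{n+z_v}e^{-4\pi t_vu_v}}{\Gamma(n+z_v)}\frac{du_v}{u_v}.
\]

\begin{proposition}\label{L2}
If $f$ is square-integrable, then $\Av_z(f_t)$ converges absolutely, and it tends to $(\Pr f)_t$ as the $z_v$ tend to $0$ independently.
\end{proposition}
\begin{proof}
Put $\tau=b+iu\in\mathcal H^{[F:\QQ]}$ and $U=\prod_vu_v$. Identify $f$ with $U^{-(n+1)/2}f(n(b)m(\sqrt u)g_f)$. This function has parallel weight $n+1$ for a congruence subgroup $\Delta\subset\mathrm{SL}_2(\CO_F)$, and its $t$-th Fourier term is $f_t(u)e^{2\pi i\,\tr(t\tau)}$. The quotient by $\Delta$ is a finite cover of a component of the adelic quotient. So $\Pr$ becomes the orthogonal projection onto the holomorphic cusp forms for $\Delta$, which are exactly the square-integrable holomorphic forms.

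Let $\Delta_1\subset\Delta_\infty$ be the unipotent and the upper triangular subgroups of $\Delta$. After shrinking $\Delta$, we may assume that $\Delta_1$ fixes $e^{2\pi i\,\tr(t\tau)}$. Define
\[
 \sP_z=\sum_{\gamma\in\Delta_1\backslash\Delta}\Big(e^{2\pi i\,\tr(t\tau)}\prod_vu_v^{z_v}\Big)\Big|_{n+1}\gamma .
\]

\textbf{Step 1. Convergence.} Let $z$ stay in a compact set of positive tuples. Since $n\ge1$, for some $\epsilon>0$ the pointwise Petersson norm of the term $\gamma=1$ satisfies
\[
 \prod_vu_v^{\frac{n+1}2+z_v}e^{-2\pi t_vu_v}\ll\min(1,U^{1+\epsilon})\prod_v\min(u_v,u_v^{-1})^\epsilon .
\]
The last product has bounded sum over $\Delta_1\backslash\Delta_\infty$, because the logarithms of the units form a discrete group. The sum of $\min(1,U^{1+\epsilon})$ over $\Delta_\infty\backslash\Delta$ is also bounded, because the convergent Eisenstein series $\sum U(\gamma\tau)^{1+\epsilon}$ is bounded on each Siegel set once its leading term is removed. Thus $\sP_z$ has bounded pointwise norm, uniformly in $z$. The same estimate applies after any raising or lowering operators, which only introduce polynomial factors in $u$.

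We may therefore unfold, with absolute convergence. This gives $\langle f,\sP_z\rangle=\lambda(z)\Av_z(f_t)$, where $\lambda(z)$ has a nonzero limit at $z=0$. The proposition is clear for a holomorphic cusp form, as $f_t$ is then constant. So we may assume $\Pr f=0$, and must show that $\langle f,\sP_z\rangle\to0$.

\textbf{Step 2. The limit.} Let $\sL_v=-2iu_v^2\,\partial/\partial\bar\tau_v$ be the lowering operator. Its formal adjoint is $-\sR_v$, where $\sR_v=2i\,\partial/\partial\tau_v+(n-1)/u_v$. Differentiating termwise gives
\[
 \sR_v\sL_v\sP_z=z_v(z_v+n)\sP_z-4\pi t_vz_v\,\sP_{z+1_v},
\]
where $1_v$ is the $v$-th unit vector. Pair this with $\sP_z$. The quotient is complete and of finite volume, so Step 1 allows us to integrate by parts:
\begin{equation}\label{energy}
 \|\sL_v\sP_z\|^2+z_v(z_v+n)\|\sP_z\|^2=4\pi t_vz_v\,\langle\sP_{z+1_v},\sP_z\rangle .
\end{equation}
Dropping the first term, we get $\|\sP_z\|\le(4\pi t_v/n)\|\sP_{z+1_v}\|$. Apply this at each real place in turn. Then $\|\sP_z\|$ and $\|\sP_{z+1_v}\|$ are at most a constant times $\|\sP_{z+(1,\dots,1)}\|$, which stays bounded as $z\to0$ by Step 1. Now \eqref{energy} shows that $\|\sL_v\sP_z\|\to0$ for every $v$.

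Hence every sequence $z\to0$ has a subsequence along which $\sP_z$ converges weakly, and every $\sL_v$ kills the limit. The limit is then holomorphic, so it is orthogonal to $f$.
\end{proof}

\subsubsection*{Removing the growth}

Define
\[
 \CJ'(0,g,\Phi)=2E'(0,g,\Phi)-c_0E(0,g,\Phi)-C(0,g,\Phi).
\]
By Section \ref{eis}, this is well defined and orthogonal to cusp forms. Its constant term is $\beta(g,0)$ plus values and first derivatives of integrals $W_0$. By the transformation law \eqref{covariance}, which holds for any section, the latter are $O\big(\delta^{1-n}(1+|\log\delta|)\big)$ on a Siegel set. So Proposition \ref{decomposition} gives $I'-\CJ'=O(1+|\log\delta|)$ there. The invariant measure in the direction of the cusp is $\delta^{-3}d\delta$. Therefore
\begin{equation}\label{subtract}
 I'-\CJ'\ \text{ is square-integrable, and }\ \Pr I'=\Pr(I'-\CJ').
\end{equation}

\subsubsection*{The formula}

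For a real place $v$, and $y\in V(v)\setminus W^\perp$ with $q(y)$ totally positive, put
\begin{equation}\label{kvs}
 k_{v,s}(y)=\frac{\alpha(s)}2\int_1^\infty\Big(1-\frac{q(y_2)_v}{q(y)_v}\,x\Big)^{-n-s}\frac{dx}x,
 \qquad \alpha(s)=\frac{\Gamma(n+s)}{(4\pi)^s\Gamma(n)} .
\end{equation}
With $t$ running over the totally positive elements of $F$, put
\begin{align*}
 \CK^{(v)}(t,s,g)&=\frac1{L(1,\eta)}\int_{E^1\backslash E^1(\BA)}\ \sum_{\substack{y\in V(v)\setminus W^\perp\\ q(y)=t}}k_{v,s}(y)\,r(g,h)\Phi(y)\,dh,\\
 \overline{I'}(0,g,\Phi)(v)&=\sum_t\widetilde{\lim_{s\to0}}\ \CK^{(v)}(t,s,g).
\end{align*}
The quasi-limit of a function $A/s+B+o(1)$, as $s\to0^+$, is $B$. For a meromorphic function this is the constant Laurent coefficient used in \cite{Guo1}. For a finite place $v$ put
\[
 E'(0,g,\Phi)(v)=\sum_{a\in F^\times}\Big(W_a'(0,g_v,\Phi_v)-\tfrac12\log|a|_v\,W_a(0,g_v,\Phi_v)\Big)W_a^v(0,g,\Phi^v).
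\]
We also need the constants
\[
 c_1=2\frac{L_f'(0,\eta)}{L_f(0,\eta)}+\log|d_E/d_F|,\qquad
 c_3=\frac12\Big(H_{n-1}-\frac1n-\log4\Big).
\]

\begin{theorem}\label{projection}
Each $\CK^{(v)}(t,s,g)$ converges absolutely for $s>0$ and has a quasi-limit, and
\begin{align*}
 \Pr I'(0,g,\Phi)={}&-\sum_{v\mid\infty}\overline{I'}(0,g,\Phi)(v)-\sum_{v\nmid\infty\ \mathrm{nonsplit}}I'(0,g,\Phi)(v)\\
 &-\sum_{v\nmid\infty}\ \sum_{y\in W^\perp\setminus\{0\}}c_{\Phi_v}(g,y)\,r(g)\Phi^v(y)\\
 &+\sum_{y\in W^\perp\setminus\{0\}}\Big([F:\QQ]H_{n-1}-c_1+2\log\delta(g_f)+\log|q(y)|_f\Big)r(g)\Phi(y)\\
 &+\big(c_0-2[F:\QQ]c_3\big)E_*(0,g,\Phi)+C_*(0,g,\Phi)-2\sum_{v\nmid\infty}E'(0,g,\Phi)(v).
\end{align*}
\end{theorem}

The first three lines correspond to \cite[Theorem 3.3]{Guo1}, and the last line to the negative of \cite[Theorem 3.4]{Guo1}.

\begin{proof}
Fix $t$ and $g_f$, and let $f=I'-\CJ'$. Let $\Theta_t$ and $E_t$ be the $t$-th coefficients of $\sum_{y\in W^\perp}r(g)\Phi(y)$ and $E(0,g,\Phi)$. Neither depends on $u$.

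By \eqref{unramified}, the Euler product for $W_t(s,g,\Phi)$ converges absolutely near $s=0$, so we may differentiate it factor by factor. The product formula $\sum_v\log|t|_v=0$ and Lemma \ref{real}(2) give
\[
 2E'_t=2\sum_{v\nmid\infty}E'(v)_t+E_t\sum_{v\mid\infty}Q(4\pi t_vu_v).
\]
Together with Proposition \ref{decomposition}, this yields
\begin{equation}\label{split}
 f_t=R_t+\sum_{v\mid\infty}b_v,\qquad
 b_v=-I'(v)_t+\Theta_t\log u_v-E_t\,Q(4\pi t_vu_v),
\end{equation}
where $R$ is the series
\[
 \sum_{y\in W^\perp}\big(\beta(g,y)-2\log\delta(g_\infty)\,r(g)\Phi(y)\big)
 -\sum_{v\nmid\infty\ \mathrm{nonsplit}}I'(v)+c_0E_*+C_*-2\sum_{v\nmid\infty}E'(v).
\]
Here $R_t$ is independent of $u$, and $b_v$ depends only on $u_v$.

We claim that the series $I'(v)_t$, for real $v$, can be averaged termwise with absolute convergence. Suppose first that $g_f=1$ and $\Phi_f\ge0$. By \eqref{kreal}, all terms of all these series are non-negative. Their total is integrable for $\Av_z$ by \eqref{split}, since $f_t$, $\log u_v$ and $Q(4\pi t_vu_v)$ are. So Tonelli's theorem applies. The general case is dominated by this one, applied to the Schwartz function $|r(g_f)\Phi_f|$.

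Write $s=z_v$. Euler's integral for the Gamma function gives, for $c\le0$ and $i\le n$,
\begin{gather*}
 \Av_z\big(e^{4\pi cu_v}\big)=\Big(1-\frac c{t_v}\Big)^{-n-s},\qquad
 \Av_z\big((4\pi t_vu_v)^{-i}\big)=\frac{\Gamma(n+s-i)}{\Gamma(n+s)},\\
 \Av_z(\log u_v)=\frac{\Gamma'}{\Gamma}(n+s)-\log(4\pi t_v).
\end{gather*}
By the first formula and \eqref{kreal}, $\alpha(s)\Av_z(I'(v)_t)$ equals $\CK^{(v)}(t,s,g)/W_t^{(n+1)}(g_\infty)$, which we abbreviate to $\CK^{(v)}_t(s)$. By the second,
\begin{align*}
 \alpha(s)\Av_z\big(Q(4\pi t_vu_v)\big)
 &=(4\pi)^{-s}\Gamma(s)+\sum_{i=1}^{n-1}\frac n{i(n-i)}+\log\pi+\gamma_0-H_n+O(s)\\
 &=\frac1s+2c_3+O(s),
\end{align*}
because the sum over $i$ is $2H_{n-1}$. Hence
\begin{equation}\label{bv}
 \alpha(s)\Av_z(b_v)=-\Big(\CK_t^{(v)}(s)+\frac{E_t}s\Big)+\big(H_{n-1}-\gamma_0-\log(4\pi t_v)\big)\Theta_t-2c_3E_t+O(s).
\end{equation}

By \eqref{subtract} and Proposition \ref{L2}, $R_t+\sum_v\Av_z(b_v)$ tends to $(\Pr I')_t$. The summands depend on separate variables $z_v$, so each has a limit by Cauchy's criterion. As $\alpha(0)=1$, it follows that $\CK_t^{(v)}(s)+E_t/s$ has a limit, and this limit is $\overline{I'}(v)_t$.

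It remains to add the limits of \eqref{bv} to $R_t$. We have $-\sum_{v\mid\infty}\log t_v=\log|t|_f$. We also have $c_0=c_1-[F:\QQ](\gamma_0+\log4\pi)$, since $2L'(0,\eta_v)/L(0,\eta_v)=-\gamma_0-\log4\pi$ at each real place. This gives the stated formula.
\end{proof}

\begin{remark}\label{finite}
The integrals over the compact group $E^1\backslash E^1(\BA)$ are finite sums, since the integrands are invariant under an open subgroup. The logarithms in the third line are sums of local logarithms. So the first three lines consist of pseudo-theta series modified at one place at most, regularized if that place is real. The last line consists of pseudo-Eisenstein series. At a finite place, $k_{\Phi_v}$ and $c_{\Phi_v}$ are locally constant and have bounded support in $y$. For $k_{\Phi_v}$, this holds because $W_a(s,n(b)g)=\psi(ab)W_a(s,g)$ forces $W_a(s,g)=0$ for large $a$.

For fixed $t$ and $g$, only finitely many finite places have $I'(v)_t\ne0$. Indeed, $y_1$ lies in a fixed lattice and $t-q(y_1)$ is totally positive, which leaves finitely many $y_1$, and each of them determines $v$. By \eqref{unramified}, for almost all $v$ we have $E'(v)_t=-E_t\,L'(n+1,\eta_v^{n+1})/L(n+1,\eta_v^{n+1})$. So once the multiple $2L_f'(n+1,\eta^{n+1})/L_f(n+1,\eta^{n+1})$ of $E_*$ is split off, every sum over places is finite in each Fourier coefficient.
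\end{remark}

This proves the first assertion of Theorem \ref{main}.

\section{Explicit local derivatives}\label{explicit}

The archimedean terms were found in \eqref{kreal}, \eqref{kvs} and Lemma \ref{real}. We now fix a finite place $v$ and, as in \cite{Guo1}, compute at $g=1$. Put $\nu=v(d_v)$, so that $\psi$ has conductor $\fp^{-\nu}$ and $\vol(\CO)=N^{-\nu/2}$.

\subsection{Choice of the Schwartz function}\label{choice}

Let $M^\vee$ denote the Hermitian dual of a lattice $M$. If $v$ is ramified, let $\varpi$ be a uniformizer of $E_v$. Call $M$ \emph{modular} if $M^\vee=\varpi^{-1}M$, and \emph{almost modular} if $M^\vee\subset\varpi^{-1}M$ with colength one.

The standing data of \cite{Guo1} are a vector $e_v\in\BW_v$ of unit norm and a lattice $\Lambda_v\subset\BV_v$ with the following properties.
\begin{itemize}
\item If $v$ is split or inert, $\Lambda_v=\Lambda_v^\perp\oplus\CO_{E_v}e_v$ is self-dual, with $\Lambda_v^\perp\subset W_v^\perp$.
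\item If $v$ is ramified, then $\nu=0$ and $v(D_v)=1$. The lattice $\Lambda_v$ is modular for odd $n$ and almost modular for even $n$. It is an orthogonal sum $\Lambda_{1,v}\oplus\Lambda_{1,v}^\perp$, where $\Lambda_{1,v}$ is modular of rank two and
\[
 \varpi A_v\subsetneq\Lambda_{1,v}\subsetneq A_v,\qquad A_v=\CO_{E_v}e_v\oplus\CO_{E_v}e_v',
\]
for a vector $e_v'\in W_v^\perp$ of unit norm. We put $\Lambda_v^\perp=\CO_{E_v}e_v'\oplus\Lambda_{1,v}^\perp$.
\end{itemize}
The \emph{lattice-standard} Schwartz function has $\Phi_v=1_{\Lambda_v}$ at every finite place.

At a ramified place we use the following part of Jacobowitz's classification \cite[\S4, \S8]{Jac}. A modular lattice spans a sum of hyperbolic planes. An almost modular lattice is the orthogonal sum of a modular lattice and a line generated by a vector of unit norm. So an almost modular lattice has odd rank $\ell$, and modulo norms that unit equals
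\[
 \varepsilon=(-1)^{(\ell-1)/2}\det X .
\]

\subsection{Explicit Whittaker functions}

The next proposition treats the dimensions $1$ and $n+1$ together. We write $r=v(a)$. For $a=0$ we set $r=\infty$ and omit the terms containing $\eta(a\varepsilon)$. Empty sums are zero.

\begin{proposition}\label{table}
Let $X$ have dimension $\ell$, and put $\omega_a(s)=\gamma_X^{-1}W_a(s,1,\varphi)$.
\begin{enumerate}[(A)]
\item Let $v$ be unramified, $M$ self-dual and $\varphi=1_M$. Put $\xi=\eta(\fp)^\ell$. Then $\gamma_X=\xi^\nu$ and
\[
 \omega_a(s)=|d_v|^{\ell+\frac12}(1-N^{-s})\sum_{i=0}^{\nu+\min(r,-1)}N^{i(1-s)}
 +|d_v|^{s+\ell-\frac12}(1-\xi N^{-s-\ell})\sum_{i=0}^r(\xi N^{1-\ell-s})^i .
\]
\end{enumerate}
In the other cases $v$ is ramified, $\omega_a=0$ for $r<0$, and the formulas are for $r\ge0$.
\begin{enumerate}[(A)]
\setcounter{enumi}{1}
\item If $M$ is modular and $\varphi=1_M$, then $\gamma_X=1$ and
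\[
 \omega_a(s)=(1-N^{-s-\ell})\sum_{i=0}^rN^{i(1-\ell-s)}-(1-N^{-\ell}).
\]
\item If $M$ is almost modular and $\varphi=1_M$, then
\[
 \omega_a(s)=N^{\frac12-\ell}+\eta(a\varepsilon)N^{-\frac12-(r+1)(s+\ell-1)} .
\]
\item If $X=\BW_v$, $M=\varpi\CO_{E_v}e_v$ and $\varphi=1_{x+M}$ with $x\in\CO_{E_v}e_v$, then
\[
 \omega_a(s)=N^{-\frac32}(1-N^{-s})+N^{-\frac12-s}1_\fp(a-q(x))+\varphi(0)1_\fp(a)\,\eta(a\varepsilon)N^{-\frac12-(r+1)s}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $x=0$ in the first three cases. We always have $\vol(M)=[M^*:M]^{-1/2}$. At a ramified place $M^*=\varpi^{-1}M^\vee$. In (B) and (C) we have $M\subset M^\vee$ and $q(M^\vee)\subset F_v\cap\varpi^{-1}\CO_{E_v}=\CO$. This gives the following table, in which $j$ is chosen so that $q(x+M)\subset q(x)+\fp^{j-\nu}$.
\[
\begin{array}{c|c|c|c|c}
 &j&M^*&q(M^*)\text{ lies in}&\vol(M)\\ \hline
 \text{(A)}&\nu&\fp^{-\nu}M&\fp^{-2\nu}&N^{-\nu\ell}\\
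 \text{(B)}&1&\varpi^{-2}M&\fp^{-1}&N^{-\ell}\\
 \text{(C)}&0&\varpi^{-1}M^\vee&\fp^{-1}&N^{1/2-\ell}\\
 \text{(D)}&1&\varpi^{-3}M&\fp^{-2}&N^{-3/2}
\end{array}
\]
For $b\in\fp^{-j}$, the function $\psi(bq(\cdot))$ is constant on $x+M$. For every other $b$, Lemma \ref{gauss} applies, because $q(M^*)\subset\fp^{-j-\nu-1}$ in each row. Hence
\begin{equation}\label{tworanges}
 \CG_\varphi(b)=
 \begin{cases}
 \gamma_X\vol(M)\,\psi(bq(x)),&b\in\fp^{-j},\\
 \eta(-b)^\ell|b|^{-\ell}\varphi(0),&b\notin\fp^{-j}.
 \end{cases}
\end{equation}
It remains to multiply by $\delta(wn(b))^s=\max(1,|b|)^{-s}$ and take the Fourier transform.

\textbf{Cases (A) and (B).} Here $\eta^\ell$ is unramified, and we put $\xi=1$ in (B). By the table, Lemma \ref{gauss} also applies when $v(b)=-j$. Comparing the two lines of \eqref{tworanges} there gives $\gamma_X=\xi^j$. So where $\max(1,|b|)=N^i$, the function $\gamma_X^{-1}\delta^s\CG_\varphi$ has the value
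\[
 h_i=N^{-j\ell-is}(\xi N^{-\ell})^{\max(0,i-j)} .
\]
It therefore equals $\sum_{i\ge0}(h_i-h_{i+1})1_{\fp^{-i}}$, and
\[
 \omega_a(s)=N^{-\nu/2}\sum_{i=0}^{r+\nu}N^i(h_i-h_{i+1}).
\]
The difference $h_i-h_{i+1}$ is $(1-N^{-s})h_i$ for $i<j$ and $(1-\xi N^{-s-\ell})h_i$ for $i\ge j$. Both formulas follow.

\textbf{Cases (C) and (D).} In (C), the ball $\fp^{-j}$ contributes $N^{1/2-\ell}1_\CO(a)$. In (D), we have $\delta^s=(1-N^{-s})1_\CO+N^{-s}1_{\fp^{-1}}$ on the ball, and it contributes $1_\CO(a)$ times the first two terms.

Now $\eta^\ell=\eta$ has conductor $\fp$. So the integral of $\eta(-b)\psi(-ab)$ over a shell vanishes unless $v(ab)=-1$. The complement of the ball thus contributes $0$ if $a=0$, and otherwise
\[
 \mathfrak g\,\varphi(0)1_{\fp^j}(a)\,\eta(a)N^{-(r+1)(s+\ell-1)},
 \qquad \mathfrak g=\frac1{\gamma_XN}\int_{v(b)=-1}\eta(b)\psi(b)\,db .
\]

To find $\mathfrak g$, work in (C) and take a unit $a$ with $\eta(a\varepsilon)=-1$. By the classification, $q(M)$ does not meet $a+\fp$, so
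\[
 \omega_a(0)=\int_M\int_{\fp^{-1}}\psi\big(b(q(y)-a)\big)\,db\,dy=0 .
\]
This forces $\mathfrak g=\eta(\varepsilon)N^{-1/2}$. The constant $\mathfrak g$ depends only on $X$, and $\CO_{E_v}e_v$ is almost modular. So the same value holds in (D).
\end{proof}

\subsection{The I-part and the intertwining part}

\begin{lemma}\label{Ipart}
Let $\Phi_v=1_{\Lambda_v}$. In the formulas for $k_{\Phi_v}$, let $y=y_1+y_2$ with $y_2\ne0$, and put $r=v(q(y_2))$.
\begin{enumerate}[(1)]
\item If $v$ is split, then $c_{\Phi_v}(1,y)=\Phi_v(y)\log|d_v|$.
\item If $v$ is inert, then
\begin{align*}
 c_{\Phi_v}(1,y)&=\Phi_v(y)\Big(\log|d_v|+2\,\frac{1-|d_v|}{N-N^{-1}}\log N\Big),\\
 k_{\Phi_v}(1,y)&=\Phi_v(y_1)\log N\cdot
 \begin{cases}
 \dfrac{r+1}2+\dfrac{1-|d_v|}{N-N^{-1}},&r\ge0,\\[3mm]
 \dfrac{N^{r+1}-|d_v|}{N-N^{-1}},&-\nu\le r<0,\\[2mm]
 0,&r<-\nu .
 \end{cases}
\end{align*}
\item If $v$ is ramified, then
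\begin{align*}
 c_{\Phi_v}(1,y)&=\big(N^{-1}1_{\Lambda_v^\perp}(y)-\Phi_v(y)\big)\log N,\\
 k_{\Phi_v}(1,y)&=\tfrac12\,1_\CO(q(y_2))\big(N^{-1}1_{\Lambda_v^\perp}(y_1)+r\,\Phi_v(y_1)\big)\log N .
\end{align*}
\end{enumerate}
In (2) and (3), the difference
\[
 k_{\Phi_v}(1,y)-\Phi_v(y_1)\,1_\CO(q(y_2))\,\frac{r+1}2\log N
\]
extends to a Schwartz function on $V(v)_v$. Its value at $y\in W_v^\perp$ is $\frac12\big(c_{\Phi_v}(1,y)-\Phi_v(y)\log|d_v|\big)$.
\end{lemma}
\begin{proof}
For $y_1\in W_v^\perp$, consider the function $\varphi=\Phi_v(y_1+\cdot)$ on $\BW_v$. By linearity,
\[
 c_{\Phi_v}(1,y_1)={W_0^\circ}'(0,1,\varphi),\qquad
 k_{\Phi_v}(1,y)=\frac{L(1,\eta_v)}{\vol(E_v^1)}\,\omega_a'(0),
\]
where $a=q(y_2)$ is not represented by $\BW_v$.

Let $v$ be unramified. Then $\varphi=\Phi_v(y_1)1_{\CO_{E_v}e_v}$, and we may assume $\Phi_v(y_1)=1$. Case (A) with $\ell=1$ gives
\[
 W_0^\circ(s,1,\varphi)=|d_v|^s+|d_v|\,\frac{1-\xi N^{-s}}{1-\xi N^{-s-1}}\,(1-N^{-s})\sum_{i=0}^{\nu-1}N^{i(1-s)} .
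\]
Differentiating with $\xi=\pm1$ gives $c_{\Phi_v}$. If $v$ is inert, then $r$ is odd. For $r>0$, the sum $\sum_{i=0}^r(-N^{-s})^i$ vanishes at $s=0$ and has derivative $\frac{r+1}2\log N$. Since $L(1,\eta_v)/\vol(E_v^1)=|d_v|^{-1/2}/(1+N^{-1})$, case (A) gives $k_{\Phi_v}$.

Let $v$ be ramified. Since $q(\Lambda_{1,v})\subset\fp$, the line $\Lambda_{1,v}/\varpi A_v$ in $A_v/\varpi A_v$ is neither of the two coordinate axes. Hence $\varphi=0$ if $y_1\notin\Lambda_v^\perp$. Otherwise $\varphi$ is as in (D), with $\varphi(0)=\Phi_v(y_1)$. If $\varphi(0)=1$, then $q(x)\in\fp$. If $\varphi(0)=0$, then $q(x)+\fp$ consists of units represented by $\BW_v$. Also $\eta(a\varepsilon)=-1$. So for $y_1\in\Lambda_v^\perp$ and $r\geq0$, case (D) reads
\begin{align*}
 W_0^\circ(s,1,\varphi)&=N^{-1}(1-N^{-s})+\Phi_v(y_1)N^{-s},\\
 N^{1/2}\omega_a(s)&=N^{-1}(1-N^{-s})+\Phi_v(y_1)\big(N^{-s}-N^{-(r+1)s}\big).
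\end{align*}
Differentiate and use $L(1,\eta_v)/\vol(E_v^1)=N^{1/2}/2$ to get (3).

In both (2) and (3), the formulas show that the difference is locally constant, has bounded support, and is independent of $y_2$ when $r\ge0$. This proves the last assertion.
\end{proof}

\begin{remark}\label{correction}
Parts (1) and (2) agree with \cite[Lemmas 4.2, 4.8]{Guo1}. At a ramified place, those lemmas give $0$ both for $c_{\Phi_v}(1,y)$ and for the restriction of the Schwartz function above. The discrepancy is already visible at $y=0$. We have $\Lambda_v\cap\BW_v=\varpi\CO_{E_v}e_v$, whose Gauss integral is constant on $\fp^{-1}$ and has integral zero on each larger shell. So $W_0^\circ(s,1,\varphi)=N^{-1}+(1-N^{-1})N^{-s}$, and $c_{\Phi_v}(1,0)=-(1-N^{-1})\log N$. The value $0$ is what case (C) gives for the lattice $\CO_{E_v}e_v$.
\end{remark}

\subsection{The J-part}

The Weil indices of $\BV$ have product $-1$. So $E'(0,g,\Phi)(v)$ is minus the same expression written with $W^\circ$, and its factor at $v$ for $g_v=1$ is
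\[
 B_a={W_a^\circ}'(0,1,\Phi_v)-\tfrac12\log|a|_v\,W_a^\circ(0,1,\Phi_v).
\]
The function $W_a^\circ(s,1,\Phi_v)=\omega_a(s)$ is given by cases (A), (B) and (C) with $\ell=n+1$. Put
\[
 S_r(x)=\sum_{i=0}^r\Big(\frac r2-i\Big)x^i=\frac{r(1-x^{r+2})-(r+2)(x-x^{r+1})}{2(1-x)^2}.
\]

\begin{lemma}\label{Jpart}
Let $\Phi_v=1_{\Lambda_v}$, $a\in F_v^\times$ and $r=v(a)$. Then $B_a=0$ for $r<-\nu$, and
\[
 B_a=|d_v|^{n+\frac12}\,\frac{N^{r+1}-|d_v|}{N-1}\log N\qquad(-\nu\le r<0).
\]
For $r\ge0$ the values are as follows.
\begin{enumerate}[(1)]
\item If $v$ is unramified and $\xi=\eta(\fp)^{n+1}$, then
\begin{align*}
 B_a={}&\Big(\log|d_v|-\frac{L'(n+1,\eta_v^{n+1})}{L(n+1,\eta_v^{n+1})}\Big)W_a^\circ(0,1,\Phi_v)\\
 &+|d_v|^{n+\frac12}\Big((1-\xi N^{-n-1})\,S_r(\xi N^{-n})+\frac{1-|d_v|}{N-1}\Big)\log N .
\end{align*}
\item If $v$ is ramified and $n$ is odd, then
\[
 B_a=-\frac{\zeta_v'(n+1)}{\zeta_v(n+1)}W_a^\circ(0,1,\Phi_v)
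 +\Big((1-N^{-n-1})\Big(S_r(N^{-n})-\frac r2\Big)+N^{-n-1}\Big)\log N .
\]
\item If $v$ is ramified and $n$ is even, then with $\varepsilon=(-1)^{n/2}\det\BV_v$,
\[
 B_a=\Big(\frac r2\,N^{-n-\frac12}-\eta(a\varepsilon)\,\frac{r+2}2\,N^{-(r+1)n-\frac12}\Big)\log N .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The number $B_a$ is the derivative of $N^{rs/2}\omega_a(s)$ at $s=0$. The derivative of $N^{rs/2}\sum_{i=0}^r(\xi N^{-n-s})^i$ there is $S_r(\xi N^{-n})\log N$. Also $1-\xi N^{-s-n-1}=L(s+n+1,\eta_v^{n+1})^{-1}$, with $\xi=1$ in case (B). Now apply the product rule to (A), (B) and (C).
\end{proof}

Lemmas \ref{Ipart} and \ref{Jpart}, with Proposition \ref{table}, give every non-archimedean factor in Theorem \ref{projection}. The proof of Theorem \ref{main} is complete.

\end{document}
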